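\documentclass{amsart}
\usepackage{amssymb}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\Ccal{{\mathcal{C}}}
\def\Gcal{{\mathcal{G}}}
\def\Hcal{{\mathcal{H}}}
\def\Zcal{{\mathcal{Z}}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[Scaling limit of contour lines]{The scaling limit of the contour lines of the membrane model and of discrete fractional Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random functions on a planar lattice which converge, after rescaling, to a continuous but rough field. We show that their contour lines converge jointly, as curves, to a family of disjoint simple curves, provided that the field can be shifted by smooth functions at a bounded cost. The distance between the contours is controlled by a power of the distance between the fields. We then check this condition for the discrete fractional Gaussian field of any order $s>1$, for the membrane model with a uniformly convex potential and for lattice approximations of continuum fields, and we discuss the extension to level surfaces in higher dimension.
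\end{abstract}

\maketitle

\section{Introduction}

We study the contour lines of a random surface defined on a lattice, in the limit where the mesh goes to zero. The basic examples are the planar fractional Gaussian fields, whose covariance is $(-\Delta)^{-s}$; see Lodhia, Sheffield, Sun and Watson~\cite{LSSW} for a survey. Two values of $s$ are well understood on the triangular lattice. For $s=0$ the contours are critical percolation interfaces, whose limit was found by Smirnov~\cite{Sm} and Camia and Newman~\cite{CN}. For $s=1$, Schramm and Sheffield~\cite{SS1,SS2} proved that they converge to $\mathrm{SLE}_4$ curves determined by the Gaussian free field, and Miller~\cite{Mi} extended the convergence to convex gradient models. It is asked in~\cite[Section~13.1]{LSSW} under which circumstances the level sets of approximations of other fractional fields have a continuum limit. We answer this question, in the sense of curves, for lattice approximations with $s>1$, that is, whenever the Hurst parameter $s-1$ is positive. This includes the membrane model, $s=2$.

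In this range the fields are known to converge uniformly: see Cipriani, Dan and Hazra~\cite{CDH} for the Gaussian membrane model, Thoma~\cite{Th} for non-quadratic potentials, and De Nitti and Schweiger~\cite{DS} for general $s$. But uniform convergence says little about contours. Any simple curve which crosses a square from left to right inside the strip $|y|\le 1/n$, however many times it doubles back, is the zero set of a function uniformly close to $(x,y)\mapsto y$. Long thin loops can be added at will. For smooth fields such behavior is excluded by transversality, which is not available when $1<s\le 2$. To our knowledge, the convergence of contours as curves was not known for any $s$ in this range, although their scaling properties have been studied in physics since Kondev and Henley~\cite{KH}.

Our approach is to prove that two big pieces of contour are unlikely to come close to each other, uniformly in the mesh. We sweep a box from left to right and count the clusters of $\{f\ge0\}$ which cross the part already swept. This number can only decrease. Raising the field in the next slab merges all the clusters that get through the slab into a bounded number of groups. Hence either the field or its raised version loses about half of its clusters, and these two fields have almost the same law. No correlation inequality and no Markov property is needed.

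Some ingredients have well-known ancestors. Comparing a field with its two opposite shifts is the Mermin--Wagner argument in the form given by Pfister~\cite{Pf}. Reducing the number of clusters layer by layer through a small increase of the configuration is the strategy of Benjamini and Tassion~\cite{BT} in percolation. The passage from sets to curves is a quantitative form of Whyburn's regular convergence~\cite{Wh1}, and the topology is of the kind introduced by Aizenman and Burchard~\cite{AB}.

\subsection*{Organization of the paper} We state a general convergence theorem in Section~\ref{sec:main} and prove it in Section~\ref{sec:proof}. Subsection~\ref{sub:det} is deterministic, and Subsection~\ref{sub:reg} contains the probabilistic estimates. In Section~\ref{sec:check} we check the assumptions for the models mentioned above. Section~\ref{sec:gen} deals with higher dimensions and with the limits of the method.

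\section{Main result}\label{sec:main}

\subsection{Main result}

Fix a closed rectangle $W\subset\R^2$ with sides parallel to the axes, and let $\norm{\cdot}$ be the supremum norm on $W$. For a continuous function $g$ on $W$, let $Z(g)=\{z\in W:g(z)=0\}$. We call \emph{contour} of $g$ a connected component of $Z(g)$ which is not a single point, and we denote by $\Zcal(g)$ the family of contours. Other levels are obtained by subtracting a constant from $g$.

A \emph{curve} is a set homeomorphic to a segment (an \emph{arc}) or to a circle (a \emph{loop}). In particular our curves are simple. The Fr\'echet distance between two curves is
\[
d_F(\Gamma,\Gamma')=\inf_\pi\,\sup_{z\in\Gamma}|\pi(z)-z|\in[0,\infty],
\]
where $\pi$ ranges over the homeomorphisms from $\Gamma$ onto $\Gamma'$. For two families of curves, $d_F$ is the infimum of the $\varepsilon$ with the following property: there is a bijection between two subfamilies, which contain all the members of diameter larger than $2\varepsilon$, such that paired curves are at distance at most $\varepsilon$.

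Cut each square of the lattice $n^{-1}\Z^2$ along its increasing diagonal, and let $V_n$ be the set of vertices of the triangles that meet $W$. A function on $V_n$ is identified with its affine interpolation on $W$, and is then called \emph{piecewise linear}. We write $I_nh$ for the piecewise linear function which agrees with $h$ on $V_n$. We consider random piecewise linear functions $f_n$ which satisfy the following for all large $n$.

\begin{assumption}\leavevmode
\begin{itemize}
\item[\textup{(H1)}] The field $f_n$ has the law of $L_n(\xi_n)$, where $L_n$ is an affine map from a finite-dimensional Euclidean space $E_n$ to $\R^{V_n}$, and $\xi_n$ has a density $e^{-H_n}$ on $E_n$ with
\[
H_n(\xi+v)+H_n(\xi-v)-2H_n(\xi)\le|v|^2,\qquad \xi,v\in E_n.
\]
\item[\textup{(H2)}] There are constants $C$ and $k\ge1$, independent of $n$, such that for every smooth function $h$ with bounded derivatives, some $v\in E_n$ satisfies
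\[
|v|\le C\norm{h}_{C^k}\quad\text{and}\quad L_n(\,\cdot+v)=L_n(\,\cdot\,)+I_nh.
\]
\item[\textup{(H3)}] For some $\alpha\in(0,1]$, the $\alpha$-H\"older seminorms of the $f_n$ on $W$ form a tight sequence.
\end{itemize}
\end{assumption}

By (H2) with $h=1$, each $f_n(z)$, $z\in V_n$, is a non-constant affine function of $\xi_n$, so it is almost surely nonzero. Therefore the contours of $f_n$ are polygonal curves, and those which avoid $\partial W$ are loops. We can now state our main result.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)}, and that $\norm{f_n-f}\to0$ in probability for some random continuous function $f$. Then almost surely every contour of $f$ is a curve, which is a loop if it avoids $\partial W$, and for each $\varepsilon>0$ only finitely many contours have diameter larger than $\varepsilon$. Moreover,
\[
d_F\big(\Zcal(f_n),\Zcal(f)\big)\to0\quad\text{in probability.}
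\]
More precisely, there is $\gamma>0$, depending only on $\alpha$ and $k$, such that if $1/n\le\delta_n\to0$ and $\P(\norm{f_n-f}>\delta_n)\to0$, then $d_F(\Zcal(f_n),\Zcal(f))\le\delta_n^\gamma$ with probability tending to $1$.
\end{theorem}

The assumptions only bear on the law of each $f_n$. So if $f_n\Rightarrow f$ in the uniform topology, Skorohod's representation gives $(f_n,\Zcal(f_n))\Rightarrow(f,\Zcal(f))$. Note that $f$ need not be Gaussian, and that (H1) is an upper bound on the Hessian of $H_n$, which does not require convexity.

\subsection{Applications}

The limit of the contours depends only on the limit of the field. Thus the contours of the membrane model have a universal scaling limit, up to the multiplicative constant in front of the limit field (Theorem~\ref{thm:membrane}). The discrete fractional fields are treated in Theorem~\ref{thm:fgf}. Theorem~\ref{thm:cont} covers the piecewise affine projections proposed in~\cite[Section~13.1]{LSSW}, as well as a fractional Brownian surface sampled on a grid, for which we get a polynomial rate.

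That the limiting contours are curves is part of the conclusion. Earlier, Dalang and Mountford~\cite{DM} constructed Jordan curves in the level sets of additive Brownian motion. We do not use their result.

\section{Proof}\label{sec:proof}

\subsection{Notation}

Except in Lemma~\ref{lem:curves} and where curves are mentioned, we work in any dimension $d\ge2$. A \emph{box} is a product of non-degenerate compact intervals, and $W$ is a box. The cubes of $n^{-1}\Z^d$ are cut into $d!$ simplices according to the order of the coordinates. If $g$ is piecewise linear and $Q\subset W$ is a box, then $\{g\ge0\}\cap Q$ and $Z(g)\cap Q$ are compact polyhedra, so their components are path connected. We write $[g]_Q$ for the $\alpha$-H\"older seminorm of $g$ on $Q$, and $d_H$ for the Hausdorff distance.

Let $\theta\in(0,1]$, $M\ge1$ and $r\ge0$. We say that a compact set $Z$ is \emph{$(M,r)$-regular} if the following holds for every positive $\eta\ge r$:
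\begin{quote}
if $z,z'\in Z$ satisfy $|z-z'|\le\eta$ and both lie in components of diameter larger than $M\eta^\theta$, then they lie in a connected subset of $Z$ of diameter at most $M\eta^\theta$.
\end{quote}
This property is preserved when $M$ or $r$ increases. It has two consequences. First, distinct components of diameter larger than $M\eta^\theta$ are more than $\eta$ apart. Second, two points of one component at distance at most $\eta$ always lie in a connected subset of it of diameter at most $M\eta^\theta$. The value of $\theta$ will be fixed in Proposition~\ref{prop:reg}.

An \emph{$r$-subdivision} is a subdivision of $W$ into congruent boxes of diameter at most $r$, called \emph{cells}. We say that $g$ \emph{joins} two cells $A$ and $B$ if some component of $Z(g)$ meets both. Finally, let
\[
\lambda_{A,B}(g)=\sup_{p}\,\min_t g(p(t)),
\]
where $p$ ranges over the paths in $W$ from $A$ to $B$. This functional is $1$-Lipschitz for $\norm{\cdot}$, and $\lambda_{A,B}(g+c)=\lambda_{A,B}(g)+c$ for constants $c$.

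\subsection{Deterministic results}\label{sub:det}

We start with a classical topological fact.

\begin{lemma}\label{lem:tree}
Let $g$ be piecewise linear and let $Q\subset W$ be a box.
\begin{enumerate}
\item Two distinct components of $Z(g)\cap Q$ lie in distinct components of $\{g\ge0\}\cap Q$ or in distinct components of $\{g\le0\}\cap Q$.
\item Let $p_+$ and $p_-$ be paths in $Q$ on which $g>0$ and $g<0$ respectively. Then some component of $Z(g)\cap Q$ meets every connected subset of $Q$ which meets both $p_+$ and $p_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the bipartite graph whose vertices are the components of $\{g\ge0\}\cap Q$ and those of $\{g\le0\}\cap Q$. Its edges are the components of $Z(g)\cap Q$, each joining the two vertices that contain it. This graph is connected because $Q$ is. Since $H_1(Q)=0$, the Mayer--Vietoris sequence shows that its boundary map is injective. So it is a tree, which gives (1).

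For (2), remove an edge $\Gamma$ of the path in the tree between the vertices containing $p_+$ and $p_-$. The unions of the vertices on either side are two closed sets which cover $Q$ and whose intersection is $\Gamma$. A connected set which meets both must meet $\Gamma$.
\end{proof}

\begin{lemma}[Stability of connections]\label{lem:join}
Let $g,g'$ be continuous on $W$ and let $A,B$ be cells. If $|\lambda_{A,B}(g)|$ and $|\lambda_{A,B}(-g)|$ are both larger than $\norm{g-g'}$, then $g$ joins $A$ and $B$ if and only if $g'$ does.
\end{lemma}

\begin{proof}
The numbers $\lambda_{A,B}(\pm g')$ are nonzero and have the same signs as $\lambda_{A,B}(\pm g)$. It is thus enough to prove the two implications below, for any continuous $g$.

If $g$ joins $A$ and $B$, then $\lambda_{A,B}(\pm g)\ge0$. Indeed, for each $\varepsilon>0$ a component of the relatively open set $\{|g|<\varepsilon\}$ meets $A$ and $B$, and it is path connected.

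If $\lambda_{A,B}(g)>0$ and $\lambda_{A,B}(-g)>0$, then $g$ joins $A$ and $B$. Indeed, there are paths $p_\pm$ from $A$ to $B$ on which $\pm g>0$. The same holds for any piecewise linear function close enough to $g$, and by Lemma~\ref{lem:tree}(2) such a function joins $A$ and $B$. A Hausdorff limit of the corresponding components is a connected subset of $Z(g)$ which meets $A$ and $B$.
\end{proof}

\begin{lemma}[Matching of contours]\label{lem:match}
Let $0<r\le1$ and $\rho=Mr^\theta$. Assume that $Z(g)$ and $Z(g')$ are $(M,r)$-regular, and that $g$ and $g'$ join the same pairs of cells of an $r$-subdivision. Then for each contour $\Gamma$ of $g$ with $\diam\Gamma>10\rho$, there is a unique contour $\Gamma'$ of $g'$ which meets exactly the same cells. In particular $d_H(\Gamma,\Gamma')\le r$.
\end{lemma}

\begin{proof}
We have $r\le\rho$. By regularity, for each of the two functions, a cell meets at most one contour of diameter larger than $\rho$. This gives uniqueness.

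Assume first only that $\diam\Gamma>8\rho$. Take $z_0,z_1\in\Gamma$ with $|z_0-z_1|>8\rho$, and cells $A_0\ni z_0$ and $A_1\ni z_1$. Some contour $\Gamma'$ of $g'$ meets $A_0$ and $A_1$, and $\diam\Gamma'>6\rho$. Let $A$ be a cell containing a point $z\in\Gamma$, and choose $i$ with $|z-z_i|>4\rho$. Some contour of $g'$ meets $A$ and $A_i$. Its diameter exceeds $2\rho$, so it is $\Gamma'$. Hence $\Gamma'$ meets every cell that $\Gamma$ meets.

If $\diam\Gamma>10\rho$, it follows that $\diam\Gamma'>8\rho$. By the same argument, some contour of $g$ of diameter larger than $6\rho$ meets every cell that $\Gamma'$ meets. It meets $A_0$, so it is $\Gamma$.
\end{proof}

For curves, regularity upgrades the Hausdorff distance to the Fr\'echet distance. Given $M$ and $r$, define
\begin{equation}\label{eq:rj}
r_0=r,\qquad r_{j+1}=M(5r_j)^\theta+5r_j.
\end{equation}
For $r\le1$ we have $r_4\le C_Mr^{\theta^4}$, where $C_M$ depends only on $M$.

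\begin{lemma}\label{lem:curves}
Let $r>0$ and let $\Gamma,\Gamma'$ be $(M,r)$-regular curves with $d_H(\Gamma,\Gamma')\le r$ and $\diam\Gamma>r_4$. Then $d_F(\Gamma,\Gamma')\le r_4$.
\end{lemma}

\begin{proof}
A connected subset of a curve contains a subarc between any two of its points. So in both curves, two points at distance at most $5r_j$ are joined by a subarc of diameter less than $r_{j+1}$.

Follow $\Gamma$, cut it each time the diameter of the current piece reaches $2r_2$, and attach the leftover to the last piece. We get consecutive subarcs $\Gamma_1,\dots,\Gamma_p$ with diameters in $[2r_2,4r_2]$, and $p\ge5$. Let $z_{i-1}$ and $z_i$ be the endpoints of $\Gamma_i$, with indices taken modulo $p$ if $\Gamma$ is a loop. If every subarc between two points contains a whole piece, these points are more than $5r_1$ apart. This applies to points of non-adjacent pieces, to $z_{i-1}$ and any point of $\Gamma_{i+1}$, and to $z_{i+1}$ and any point of $\Gamma_i$.

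Choose $z_i'\in\Gamma'$ within distance $r$ of $z_i$. Take a chain of points of $\Gamma_i$ from $z_{i-1}$ to $z_i$ with steps at most $r$, move them to $\Gamma'$ by at most $r$, and join consecutive ones by subarcs of diameter at most $M(3r)^\theta$. The union contains a subarc $\Gamma_i'$ from $z_{i-1}'$ to $z_i'$ which lies within distance $r_1$ of $\Gamma_i$. By the previous paragraph, non-adjacent arcs $\Gamma'_i$ are disjoint, $z_{i-1}'\notin\Gamma'_{i+1}$ and $z'_{i+1}\notin\Gamma'_i$. The last two facts force the subarcs $\Gamma_i'$ and $\Gamma_{i+1}'$ of $\Gamma'$ to meet only at $z_i'$. Mapping each $\Gamma_i$ onto $\Gamma_i'$ thus gives a homeomorphism from $\Gamma$ onto $\Gamma''=\bigcup_i\Gamma_i'$ which moves points by at most $4r_2+r_1$.

If $\Gamma$ is a loop, then $\Gamma''=\Gamma'$ and we are done. Assume that $\Gamma$ is an arc. Each $w\in\Gamma'\setminus\Gamma''$ is within distance $5r_2$ of $\Gamma''$. So it is joined to $\Gamma''$, hence to $z_0'$ or $z_p'$, by a subarc of diameter less than $r_3$. If $\Gamma'$ were a loop, the connectedness of $\Gamma'\setminus\Gamma''$ would give $|z_0'-z_p'|\le2r_3$. Then $|z_0-z_p|\le5r_3$ and $\diam\Gamma<r_4$, which is excluded. So $\Gamma'$ is an arc, and its two ends beyond $\Gamma''$ lie within distance $r_3$ of $z_0'$ and $z_p'$ respectively. We attach them to $\Gamma_1'$ and $\Gamma_p'$, and get a homeomorphism onto $\Gamma'$ which moves points by at most $4r_2+r_1+r_3\le r_4$.
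\end{proof}

We now come to the sweeping inequality. Let $Q=[x_0,x_0+\ell]\times Q^\perp$ be a box in $W$. We call $\ell$ its \emph{length}; any coordinate may play the role of the first one. For $x\in[x_0,x_0+\ell]$, set
\[
Q_x=[x_0,x]\times Q^\perp\quad\text{and}\quad\Sigma_x=\{x\}\times Q^\perp.
\]
For $g$ piecewise linear, let $\Ccal_x(g)$ be the set of components of $\{g\ge0\}\cap Q_x$ which meet both $\Sigma_{x_0}$ and $\Sigma_x$, and let $N_x(g)$ be their number. For $x<y$, let $R_{x,y}(g)$ be the number of members of $\Ccal_x(g)$ which are connected to $\Sigma_y$ in $\{g\ge0\}\cap Q_y$. Stopping a path from $\Sigma_{x_0}$ to $\Sigma_y$ when it first hits $\Sigma_x$, we see that each member of $\Ccal_y(g)$ contains a member of $\Ccal_x(g)$. Therefore
\begin{equation}\label{eq:mono}
N_y(g)\le R_{x,y}(g)\le N_x(g).
\end{equation}

\begin{lemma}[Sweeping inequality]\label{lem:sweep}
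Let $x_0<x<y\le x_0+\ell$, and let $g,g'$ be piecewise linear with $g'=g$ on $Q_x$, $g'\ge g$ on $Q_y$ and $g'\ge g+\delta$ on $\Sigma_y$. If $\Sigma_y$ is the union of $m$ connected sets on each of which $g$ oscillates by at most $\delta$, then
\[
N_y(g)+N_y(g')\le N_x(g)+m.
\]
\end{lemma}

\begin{proof}
We have $\Ccal_x(g')=\Ccal_x(g)$. Each of the $R_{x,y}(g)$ surviving members of this family is connected in $\{g\ge0\}\cap Q_y$ to a point of $\Sigma_y$. On the whole of any of the $m$ sets that contains this point, $g'\ge0$. So the surviving members lie in at most $m$ components of $\{g'\ge0\}\cap Q_y$. The other members lie in at most $N_x(g)-R_{x,y}(g)$ components. Each member of $\Ccal_y(g')$ contains a member of $\Ccal_x(g)$, so
\[
N_y(g')\le m+N_x(g)-R_{x,y}(g),
\]
and we conclude by~\eqref{eq:mono}.
\end{proof}

\subsection{Regularity of the discrete zero sets}\label{sub:reg}

In this subsection we assume (H1)--(H3) and realize $f_n$ as $L_n(\xi_n)$.

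\begin{lemma}[Cost of a shift]\label{lem:shift}
Let $v\in E_n$ and let $0\le G\le F$ be bounded measurable functions on $E_n$, with $F(\xi+tv)=F(\xi)$ for all $\xi\in E_n$ and $t\in\R$. Then
\[
\big|\E\, G(\xi_n+v)-\E\, G(\xi_n)\big|\le\tfrac12|v|\;\E F(\xi_n).
\]
\end{lemma}

\begin{proof}
We may assume that $\E F(\xi_n)>0$. Let $p=e^{-H_n}$ and $q=p(\cdot-v)$. By (H1), $\sqrt{p(\xi)q(\xi)}\ge e^{-|v|^2/8}p(\xi-v/2)$. By the invariance of $F$, the functions $Fp/\E F(\xi_n)$ and $Fq/\E F(\xi_n)$ are probability densities with Hellinger affinity at least $e^{-|v|^2/8}$. Their total variation distance is thus at most $(1-e^{-|v|^2/4})^{1/2}\le|v|/2$. Integrate $G/F\in[0,1]$ against them.
\end{proof}

Taking $F=1$ and a constant $h$ in (H2), we obtain, for every measurable set $\mathcal A$ of functions and every $c\in\R$,
\begin{equation}\label{eq:const}
\big|\P(f_n+c\in\mathcal A)-\P(f_n\in\mathcal A)\big|\le C|c|.
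\end{equation}

We use one other kind of shift. Fix a smooth $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. For $x<y$ as in Lemma~\ref{lem:sweep} with $y-x\ge3/n$, let $h(z)=\delta\psi((z_1-x)/(y-x))$, and let $v$ be given by (H2). Then
\begin{equation}\label{eq:slab}
I_nh\ge0,\qquad I_nh=0\text{ on }Q_x,\qquad I_nh=\delta\text{ on }\Sigma_y,\qquad|v|\le C\delta(y-x)^{-k}.
\end{equation}

Fix $K\ge1$ and let $\Gcal$ be the event $\{[f_n]_W\le K\}$. In the next three lemmas $n$ is large. The constants $C$ may depend on $K$, but not on $n$ or on the box, and the exponents depend only on $d$, $\alpha$ and $k$. We set
\[
Y_x(g)=N_x(g)\,\mathbf 1_{\{[g]_{Q_x}\le K\}},
\]
which only depends on the restriction of $g$ to $Q_x$.

\begin{lemma}[Number of crossing clusters]\label{lem:number}
Let $\beta_0=k(d-1)/\alpha$. For every box of length $\ell\ge n^{-2/3}$, we have $\E\,Y_{x_0+\ell}(f_n)\le C\ell^{-\beta_0}$.
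\end{lemma}

\begin{proof}
Let $y-x\ge3/n$, and use~\eqref{eq:slab} with $\delta=c(y-x)^k$, where $c$ is so small that $|v|\le1$ and $\delta\le1$. The face $\Sigma_y$ is the union of $m\le C(y-x)^{-\beta_0}$ convex sets of diameter at most $(\delta/K)^{1/\alpha}$. For every piecewise linear $g$,
\begin{equation}\label{eq:sweepY}
Y_y(g)+Y_y(g+I_nh)\le Y_x(g)+m.
\end{equation}
Indeed, if $[g]_{Q_y}\le K$ this follows from Lemma~\ref{lem:sweep}. Otherwise $Y_y(g)=0$, and $Y_y(g+I_nh)\le Y_x(g+I_nh)=Y_x(g)$ by~\eqref{eq:mono}.

Lemma~\ref{lem:shift} with $F=Y_x\circ L_n$ and $G=Y_y\circ L_n$ gives
\[
\E\,Y_y(f_n+I_nh)\ge\E\,Y_y(f_n)-\tfrac12\E\,Y_x(f_n).
\]
Taking expectations in~\eqref{eq:sweepY}, we get
\[
\E\,Y_y(f_n)\le\tfrac34\,\E\,Y_x(f_n)+C(y-x)^{-\beta_0}.
\]
We apply this with $y=x_0+\ell/j$ and $x=x_0+\ell/(j+1)$ for $1\le j\le J$, where $J$ is the least integer with $(3/4)^Jn^d\le1$. Since $J=O(\log n)$, the condition $y-x\ge3/n$ holds for large $n$. The trace of $\{f_n\ge0\}\cap Q_x$ on each simplex is convex, so that $Y_x(f_n)\le Cn^d$ for every $x$. Hence
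\[
\E\,Y_{x_0+\ell}(f_n)\le C(3/4)^Jn^d+C\sum_{j=1}^J(3/4)^{j-1}(j^2/\ell)^{\beta_0}\le C\ell^{-\beta_0}.\qedhere
\]
\end{proof}

\begin{lemma}[Big clusters are high]\label{lem:high}
Let $\beta=\beta_0+k+1$, let $Q\subset W$ be a box, and let $n^{-1/2}\le\varepsilon\le1$ and $0<\delta\le1$. The probability that $\Gcal$ holds and that $f_n<\delta$ on some component of $\{f_n\ge0\}\cap Q$ of diameter at least $\varepsilon$ is at most $C\delta\varepsilon^{-\beta}$.
\end{lemma}

\begin{proof}
Let $\ell=\varepsilon/(2\sqrt d)$. The projection of such a component on one of the axes contains an interval $[j\ell,(j+1)\ell]$ with $j\in\Z$. So the component contains a path which crosses one of at most $C/\varepsilon$ slabs $Q\cap\{j\ell\le z_i\le(j+1)\ell\}$, each of which is a box of length $\ell$. It is therefore enough to prove the following for a box of length $\ell$, with $x=x_0+\ell/2$ and $y=x_0+\ell$: on $\Gcal$, except with probability $C\delta\ell^{-k-\beta_0}$, every member of $\Ccal_y(f_n)$ contains a point where $f_n\ge\delta$.

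Take $h$ and $v$ as in~\eqref{eq:slab}, and let $g=f_n-I_nh$. Then $\Ccal_x(g)=\Ccal_x(f_n)$ and $R_{x,y}(g)\le R_{x,y}(f_n)$. We apply Lemma~\ref{lem:shift} to $-v$, with $F=Y_x\circ L_n$ and with $G$ defined like $F$ but with $R_{x,y}$ in place of $N_x$. Together with Lemma~\ref{lem:number}, this gives
\[
\P\big(\Gcal,\ R_{x,y}(g)<R_{x,y}(f_n)\big)\le\tfrac12|v|\,\E\,Y_x(f_n)\le C\delta\ell^{-k-\beta_0}.
\]
Assume that $R_{x,y}(g)=R_{x,y}(f_n)$, so that the same members of $\Ccal_x(f_n)$ survive for $f_n$ and for $g$. Each member of $\Ccal_y(f_n)$ contains one of them. Hence it contains a path in $\{g\ge0\}$ which ends on $\Sigma_y$, and at the endpoint $f_n=g+\delta\ge\delta$.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
Let $\gamma_0=\alpha^2/(\alpha+2d)$, let $Q\subset W$ be a box, and let $n^{-1/2}\le\varepsilon\le1$ and $0<\eta\le1$. The probability that $\Gcal$ holds and that two distinct components of $Z(f_n)\cap Q$ of diameter at least $\varepsilon$ are within distance $\eta$ is at most $C\varepsilon^{-\beta}\eta^{\gamma_0}$.
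\end{lemma}

\begin{proof}
The fields $-f_n$ also satisfy (H1)--(H3). By Lemma~\ref{lem:tree}(1), it is thus enough to prove the bound for components of $\{f_n\ge0\}\cap Q$.

Let $\delta=\eta^{\gamma_0}$. Choose a deterministic set $P\subset Q$ of at most $C\delta^{-d/\alpha}$ points such that every point of $Q$ is within distance $(\delta/K)^{1/\alpha}$ of $P$. On $\Gcal$, a point where $f_n\ge\delta$ is connected to $P$ by a segment on which $f_n\ge0$. So by Lemma~\ref{lem:high}, except with probability $C\delta\varepsilon^{-\beta}$, every component of diameter at least $\varepsilon$ contains a point of $P$.

If two such components are within distance $\eta$, they are connected by a segment on which $f_n\ge-K\eta^\alpha$. Then some $p,p'\in P$ are connected in $\{f_n+K\eta^\alpha\ge0\}\cap Q$ but not in $\{f_n\ge0\}\cap Q$. The event that $p$ and $p'$ are connected is increasing in the field. So by~\eqref{eq:const}, for each pair this has probability at most $C\eta^\alpha$. The total is at most $C\delta\varepsilon^{-\beta}+C\delta^{-2d/\alpha}\eta^\alpha\le C\varepsilon^{-\beta}\eta^{\gamma_0}$.
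\end{proof}

\begin{prop}\label{prop:reg}
Let $\theta=\gamma_0/(2d+2\beta)$. There is a tight sequence of random variables $M_n$, functions of $f_n$, such that $Z(f_n)$ is $(M_n,1/n)$-regular.
\end{prop}

\begin{proof}
Let $\eta\in[1/n,1/4]$ be a power of $2$ and let $\varepsilon=\eta^\theta$. Since $\theta\le1/2$, we have $\varepsilon\ge n^{-1/2}$ and $\eta\le\varepsilon/2$. Consider the boxes obtained by intersecting $W$ with a cube of side $4\varepsilon$ centered on $\varepsilon\Z^d$; there are at most $C\varepsilon^{-d}$ of them. Let $B_\eta$ be the event that for one of these boxes $Q$, two distinct components of $Z(f_n)\cap Q$ of diameter at least $\varepsilon$ are within distance $\eta$. By Lemma~\ref{lem:sep},
\[
\P(\Gcal\cap B_\eta)\le C\varepsilon^{-d-\beta}\eta^{\gamma_0}=C\eta^{\gamma_0/2}.
\]
Let $\eta_n$ be the smallest $\eta$ for which $B_\eta$ holds, with $\eta_n=1/4$ if there is none. For $t<1/4$ we get $\P(\eta_n\le t)\le\P([f_n]_W>K)+Ct^{\gamma_0/2}$. By (H3), the sequence $(1/\eta_n)$ is tight. Hence so is
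\[
M_n=8\sqrt d+(2/\eta_n)^\theta\diam W.
\]

We check regularity at a scale $\eta\ge1/n$. If $\eta\ge\eta_n/2$, no component has diameter larger than $M_n\eta^\theta$ and there is nothing to prove. Otherwise, let $\eta'$ be the power of $2$ in $[\eta,2\eta)$ and let $\varepsilon=(\eta')^\theta$, so that $B_{\eta'}$ does not hold. Let $z,z'\in Z(f_n)$ be at distance at most $\eta$, in components of diameter larger than $M_n\eta^\theta>2\varepsilon$. One of the above boxes $Q$ contains all the points of $W$ within distance $3\varepsilon/2$ of $z$. Following a path in $Z(f_n)$ from $z$ until it is at distance $\varepsilon$, we see that the component of $z$ in $Z(f_n)\cap Q$ has diameter at least $\varepsilon$. The same holds for $z'$. So these two components coincide, and their diameter is at most $4\sqrt d\,\varepsilon\le M_n\eta^\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

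\noindent\textit{Step 1: the level $0$ is not critical.} For cells $A,B$ and $\delta>0$, inequality~\eqref{eq:const} gives
\[
\P\big(-2\delta<\lambda_{A,B}(f_n)\le2\delta\big)=\P\big(\lambda_{A,B}(f_n+4\delta)>2\delta\big)-\P\big(\lambda_{A,B}(f_n)>2\delta\big)\le C\delta.
\]
The same holds for $-f_n$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:noncrit}
\P\big(|\lambda_{A,B}(\pm f)|\le\delta\big)\le C\delta,
\end{equation}
where $C$ does not depend on $A$ and $B$.

\medskip
\noindent\textit{Step 2: the set $Z(f)$ is regular.} Take a subsequence along which $f_n\to f$ almost surely, and let $M=1+\liminf M_n$ along it. By tightness and Fatou's lemma, $M$ is almost surely finite. By~\eqref{eq:noncrit}, almost surely $\lambda_{A,B}(\pm f)\ne0$ for all cells of all dyadic subdivisions of $W$. In this step and the next, we fix such a realization and a further subsequence along which $M_n\le M$. By Lemma~\ref{lem:join}, for each dyadic subdivision, $f_n$ and $f$ eventually join the same pairs of cells. In particular, two points of one contour of $f$ are limits of two points of one component of $Z(f_n)$.

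We claim that $Z(f)$ is $(2M,0)$-regular. Let $\eta>0$ and let $z,z'$ be at distance at most $\eta$, in contours of $f$ of diameter larger than $2M\eta^\theta$. Each of these contours contains a point at distance larger than $M\eta^\theta$ from $z$, respectively $z'$. So there are $z_n\to z$ and $z_n'\to z'$ lying in contours of $f_n$ whose diameters have lower limits larger than $M\eta^\theta$. By regularity, $z_n$ and $z_n'$ lie in a connected subset of $Z(f_n)$ of diameter at most $M(\eta+o(1))^\theta$. A Hausdorff limit of the closures of these sets is a connected subset of $Z(f)$ of diameter at most $M\eta^\theta$ which contains $z$ and $z'$. This proves the claim.

It follows that the contours of $f$ of diameter larger than a given $\varepsilon$ are uniformly separated, hence finitely many.

\medskip
\noindent\textit{Step 3: the contours of $f$ are curves.} Here $d=2$. Let $\Gamma$ be a contour of $f$. By Lemma~\ref{lem:match}, there are contours $\Gamma_n$ of $f_n$ with $d_H(\Gamma_n,\Gamma)\to0$. They are $(M,1/n)$-regular curves, so by Lemma~\ref{lem:curves} they form a Cauchy sequence for $d_F$. Pass to a subsequence whose successive distances are summable, and compose the corresponding homeomorphisms. We get homeomorphisms $\pi_n:S\to\Gamma_n$, where $S$ is a fixed segment or circle, which converge uniformly to a map $\pi$ from $S$ onto $\Gamma$.

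If $\pi(s)=\pi(t)$, then $|\pi_n(s)-\pi_n(t)|\to0$. By regularity, $\pi$ is constant on an arc of $S$ between $s$ and $t$. Thus the fibers of $\pi$ are connected. A non-constant continuous map with connected fibers sends a segment onto an arc and a circle onto a loop~\cite{Wh2}, so $\Gamma$ is homeomorphic to $S$. If $\Gamma$ avoids $\partial W$, so does $\Gamma_n$ for large $n$, and then $S$ is a circle.

\medskip
\noindent\textit{Step 4: convergence.} We return to the whole sequence. Let $\delta_n$ be as in the statement; such a sequence exists since $\norm{f_n-f}\to0$ in probability. Let $r=\delta_n^{1/(4d)}\ge1/n$, and take an $r$-subdivision with at most $Cr^{-d}$ cells. By~\eqref{eq:noncrit} and Lemma~\ref{lem:join}, the functions $f_n$ and $f$ join the same pairs of cells, except with probability at most
\[
\P(\norm{f_n-f}>\delta_n)+C\delta_nr^{-2d}\longrightarrow0.
\]
Fix a constant $M'\ge1$. By Proposition~\ref{prop:reg} and Step~2, both $Z(f_n)$ and $Z(f)$ are $(M',r)$-regular, outside an event whose probability is small uniformly in $n$ when $M'$ is large.

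Assume that all this holds, and define $r_4$ by~\eqref{eq:rj} with $M'$ in place of $M$. Since $2r_4>10M'r^\theta$, Lemma~\ref{lem:match} pairs each contour of either function of diameter larger than $2r_4$ with the unique contour of the other function that meets the same cells. Paired contours are at Hausdorff distance at most $r$ and have diameters larger than $r_4$. By Step~3 and Lemma~\ref{lem:curves},
\[
d_F\big(\Zcal(f_n),\Zcal(f)\big)\le r_4\le C_{M'}\,\delta_n^{\theta^4/(4d)}.
\]
The theorem follows with any $\gamma<\theta^4/(4d)$, by letting $n\to\infty$ and then $M'\to\infty$. \qed

\section{Checking the assumptions of Theorem~\ref{thm:main}}\label{sec:check}

Throughout this section, $W$ is a box contained in an open set $D$, and $\chi\in C_c^\infty(D)$ is equal to $1$ in a neighborhood of $W$. If $(f_n)$ satisfies (H1)--(H3), so does $(f_n-a)$ for every $a\in\R$.

\subsection{Discrete fractional Gaussian fields}\label{sub:fgf}

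Let $D\subset\R^d$ be a bounded Lipschitz domain and let $s>d/2$. For $u:n^{-1}\Z^d\to\R$ vanishing outside $D$, set $\hat u(\omega)=n^{-d}\sum_zu(z)e^{-i\omega\cdot z}$ and
\[
\norm{u}_n^2=(2\pi)^{-d}\int_{[-\pi n,\pi n]^d}m_n(\omega)^s|\hat u(\omega)|^2\,d\omega,\qquad m_n(\omega)=4n^2\sum_{j=1}^d\sin^2\frac{\omega_j}{2n}.
\]
Here $m_n$ is the symbol of $-\Delta_n$, where $\Delta_n$ is the lattice Laplacian of mesh $1/n$. The discrete fractional Gaussian field $f_n$ has density proportional to $\exp(-\norm{u}_n^2/2)$ on this space of functions. De Nitti and Schweiger~\cite[Theorem~1.1]{DS} proved the following. For any compactly supported $\Theta$ with integral $1$, the function $\sum_zf_n(z)\Theta(n(\cdot-z))$ converges in law, as a distribution, to the fractional Gaussian field $f$ of order $s$ in $D$ with zero boundary conditions. When $\Theta$ is the hat function of our triangulation, this sum is the piecewise linear interpolation.

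Assumption (H1) holds with $|v|=\norm{v}_n$. For (H2), let $v$ be the restriction of $\chi h$ to the lattice, and let $j\ge s/2$ be an integer. Since $m_n^s\le1+m_n^{2j}$,
\begin{equation}\label{eq:cost}
\norm{v}_n^2\le n^{-d}\sum_z\big(v(z)^2+(\Delta_n^jv(z))^2\big)\le C\norm{h}_{C^{2j}}^2.
\end{equation}

We turn to (H3). As $D$ is bounded, the Cauchy--Schwarz inequality gives $\sup|\hat u|^2\le C\int|\hat u|^2$. So a small fixed ball around the origin carries at most half of $\int|\hat u|^2$. Since $m_n(\omega)$ is comparable to $|\omega|^2$, we get $\int(1+|\omega|^2)^s|\hat u|^2\le C\norm{u}_n^2$. Fix $0<b<\min(1,s-d/2)$. By Fourier inversion, for lattice points $z$ and $z'$,
\[
|u(z)-u(z')|^2\le C\norm{u}_n^2\int_{\R^d}\frac{|e^{i\omega\cdot z}-e^{i\omega\cdot z'}|^2}{(1+|\omega|^2)^s}\,d\omega\le C|z-z'|^{2b}\norm{u}_n^2.
\]
The variance of a linear functional of $f_n$ is the square of its dual norm. Hence
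\begin{equation}\label{eq:var}
\E|f_n(z)-f_n(z')|^2\le C|z-z'|^{2b},
\end{equation}
first for lattice points and then, by interpolation, for all points. Kolmogorov's criterion gives (H3) for any $\alpha<b$. It also gives tightness in the uniform topology, so that $f_n\Rightarrow f$ uniformly. Theorem~\ref{thm:main} now yields the following result.

\begin{theorem}\label{thm:fgf}
Let $f_n$ be the discrete fractional Gaussian field of order $s>1$ in a bounded Lipschitz domain $D\subset\R^2$. For every level $a\in\R$ and every rectangle $W\subset D$, we have $(f_n,\Zcal(f_n-a))\Rightarrow(f,\Zcal(f-a))$, for the uniform topology and the distance $d_F$.
\end{theorem}

\subsection{The membrane model}\label{sub:membrane}

Let $d\in\{2,3\}$ and $D=(-1,1)^d$. Let $V$ be an even $C^3$ function with $0<\inf V''\le\sup V''<\infty$ and $\sup|V'''|<\infty$. The membrane model is the field $\phi$ on $\Z^d$ which vanishes outside $[-n,n]^d$ and has density proportional to $\exp(-\sum_{x\in\Z^d}V(\Delta\phi(x)))$. Let $f_n$ be the interpolation of $z\mapsto n^{d/2-2}\phi(nz)$. By Thoma~\cite[Theorem~1.3]{Th}, which extends~\cite[Theorem~2.1]{CDH}, $f_n$ converges in law, uniformly on $[-1,1]^d$, to a centered Gaussian field $f$. The covariance of $f$ is a multiple of the Green function of $\Delta^2$ with clamped boundary conditions.

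In terms of $u=f_n$, the Hamiltonian is $\sum_zV(n^{-d/2}\Delta_nu(z))$. So (H1) holds with $|v|^2=(\sup V'')\norm{v}_n^2$, where $\norm{\cdot}_n$ is the norm of the previous subsection with $s=2$, and (H2) follows from~\eqref{eq:cost}.

The law of $f_n$ has an even log-concave density with respect to the Gaussian measure with Hamiltonian $\frac12(\inf V'')\norm{u}_n^2$. By the Brascamp--Lieb inequality~\cite[Theorem~5.1]{BL}, the absolute moments of order $p\ge1$ of any linear functional are at most those under this Gaussian measure. The proof of~\eqref{eq:var} only used that the support is bounded. Hence $\E|f_n(z)-f_n(z')|^p\le C_p|z-z'|^{bp}$ for all $p\ge1$, which gives (H3).

\begin{theorem}\label{thm:membrane}
For the planar membrane model with a potential $V$ as above, for every $a\in\R$ and every rectangle $W\subset(-1,1)^2$, we have $(f_n,\Zcal(f_n-a))\Rightarrow(f,\Zcal(f-a))$.
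\end{theorem}

\begin{rem}
For $a\ne0$ the restriction to $W$ can be removed. Indeed, $f$ vanishes on $\partial D$. So if $W$ is large enough, then with high probability the level sets $\{f_n=a\}$ and $\{f=a\}$ lie in the interior of $W$. The whole ensemble of level loops therefore converges. The same holds in Theorem~\ref{thm:fgf} when $D$ is a rectangle.
\end{rem}

\subsection{Approximations of a continuum field}

We finally start from a centered Gaussian field $f$ in the plane, with Cameron--Martin space $\Hcal$, and discretize it in two ways.

\medskip
\noindent\textit{Sampling.} Let $f_n=I_nf$. Assume that $f$ is $\alpha$-H\"older continuous near $W$ and that $\norm{\chi h}_\Hcal\le C\norm{h}_{C^2}$ for all $h$. This holds for the fractional Brownian field with Hurst parameter $H\in(0,1)$ and $D=\R^2\setminus\{0\}$, since $\norm{u}_\Hcal^2=c\int|\omega|^{2H+2}|\hat u|^2$ for $u\in C_c^\infty(D)$. It also holds for the Brownian sheet and $D=(0,\infty)^2$, since $\norm{u}_\Hcal^2=\int(\partial_1\partial_2u)^2$.

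Let $E_n\subset\Hcal$ be spanned by the reproducing kernels at the points of $V_n$, let $\xi_n$ be standard Gaussian in $E_n$, and let $L_n$ be the evaluation on $V_n$. Then (H1) holds. So does (H2), with $v$ the orthogonal projection of $\chi h$ on $E_n$. Interpolation increases the H\"older seminorm by at most a constant factor, which gives (H3). Moreover, $\norm{f_n-f}=O(n^{-\alpha})$ almost surely.

\medskip
\noindent\textit{Projection.} Let $f$ be the field of order $s\in(1,3/2)$ in a bounded Lipschitz domain $D$, so that $\Hcal$ is the closure of $C_c^\infty(D)$ in $\dot H^s(\R^2)$. Let $E_n\subset\Hcal$ be spanned by the hat functions supported in $D$, and let $f_n$ be the orthogonal projection of $f$ on $E_n$. It is a standard Gaussian vector of $E_n$, so (H1) holds.

For $u\in C_c^\infty(D)$, let $e=\nabla(I_nu-u)$, where the interpolation is taken on the whole plane. Then $|e|\le Cn^{-1}\norm{u}_{C^2}$. For $|t|\le1/n$, the points $z$ near $D$ such that $z$ and $z+t$ lie in different triangles have area at most $Cn|t|$. Hence for every $t$,
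\[
\norm{e(\cdot+t)-e}_{L^2}^2\le Cn^{-1}\min(|t|,n^{-1})\norm{u}_{C^2}^2.
\]
Integrating against $|t|^{-2s}dt$ gives $\norm{I_nu-u}_\Hcal\le Cn^{s-2}\norm{u}_{C^2}$. This proves (H2), with $v=I_n(\chi h)$. It also shows that the projections converge strongly to the identity, so that $f_n(z)\to f(z)$ in $L^2$ for each $z$. The increments of $f_n$ have smaller variances than those of $f$, which satisfy~\eqref{eq:var}. Kolmogorov's criterion then gives (H3), and $\norm{f_n-f}\to0$ in probability.

\begin{theorem}\label{thm:cont}
In both settings, $d_F(\Zcal(f_n-a),\Zcal(f-a))\to0$ in probability for every $a\in\R$. For sampling, there is $\gamma>0$ such that this distance is at most $n^{-\gamma}$ with probability tending to $1$.
\end{theorem}

\section{Generalization of Theorem~\ref{thm:main}}\label{sec:gen}

Planarity was only used to pass from the Hausdorff distance to the Fr\'echet distance. Define $d_H$ for families of compact sets as we defined $d_F$ for families of curves. Steps~1, 2 and~4 of Subsection~\ref{sub:proof}, without the appeal to Lemma~\ref{lem:curves}, then prove the following.

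\begin{theorem}\label{thm:dim}
Let $W$ be a box in $\R^d$, $d\ge2$. Assume \textup{(H1)--(H3)} and that $\norm{f_n-f}\to0$ in probability. Then almost surely $Z(f)$ is $(M,0)$-regular for some finite $M$. In particular its components are locally connected, and finitely many have diameter larger than any given $\varepsilon$. Moreover $d_H(\Zcal(f_n),\Zcal(f))\to0$ in probability, with the same quantitative statement as in Theorem~\ref{thm:main} for an exponent depending also on $d$.
\end{theorem}

By Subsections~\ref{sub:fgf} and~\ref{sub:membrane}, this applies to the discrete fractional fields with $s>d/2$ and to the three-dimensional membrane model. Each macroscopic level surface of these models thus converges to exactly one level surface of the limit, and distinct surfaces have disjoint limits. For the free field on the metric graph in dimensions $3$ to $5$, whose limit is not a function, a scaling limit of the sign clusters was recently obtained by Cai and Ding~\cite{CD}, by very different means.

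Let us end with what our results do not cover. The shifts in (H2) are not available up to a boundary where the field is pinned, so at level $0$ we only obtain convergence away from $\partial D$. The exponent $\gamma$ is far from optimal, and we say nothing about the dimension of the contours studied in~\cite{KH}. Finally, (H3) fails for $s\le1$, and the method does not reach the part of the question of~\cite{LSSW} that concerns distribution-valued fields.

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and A.~Burchard. H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem{BT} I.~Benjamini and V.~Tassion. Homogenization via sprinkling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 997--1005.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

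\bibitem{CD} Z.~Cai and J.~Ding. Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702.

\bibitem{CN} F.~Camia and C.~M. Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.} 268 (2006), 1--38.

\bibitem{CDH} A.~Cipriani, B.~Dan and R.~S. Hazra. The scaling limit of the membrane model. \emph{Ann. Probab.} 47 (2019), 3963--4001.

\bibitem{DM} R.~C. Dalang and T.~Mountford. Jordan curves in the level sets of additive Brownian motion. \emph{Trans. Amer. Math. Soc.} 353 (2001), 3531--3545.

\bibitem{DS} N.~De Nitti and F.~Schweiger. Scaling limits for fractional polyharmonic Gaussian fields. arXiv:2301.13781.

\bibitem{KH} J.~Kondev and C.~L. Henley. Geometrical exponents of contour loops on random Gaussian surfaces. \emph{Phys. Rev. Lett.} 74 (1995), 4580--4583.

\bibitem{LSSW} A.~Lodhia, S.~Sheffield, X.~Sun and S.~S. Watson. Fractional Gaussian fields: a survey. \emph{Probab. Surv.} 13 (2016), 1--56.

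\bibitem{Mi} J.~Miller. Universality for SLE(4). arXiv:1010.1356.

\bibitem{Pf} C.-E. Pfister. On the symmetry of the Gibbs states in two dimensional lattice systems. \emph{Comm. Math. Phys.} 79 (1981), 181--188.

\bibitem{SS1} O.~Schramm and S.~Sheffield. Contour lines of the two-dimensional discrete Gaussian free field. \emph{Acta Math.} 202 (2009), 21--137.

\bibitem{SS2} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157 (2013), 47--80.

\bibitem{Sm} S.~Smirnov. Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 239--244.

\bibitem{Th} E.~Thoma. Thermodynamic and scaling limits of the non-Gaussian membrane model. \emph{Ann. Probab.} 51 (2023); arXiv:2112.07584.

\bibitem{Wh1} G.~T. Whyburn. On sequences and limiting sets. \emph{Fund. Math.} 25 (1935), 408--426.

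\bibitem{Wh2} G.~T. Whyburn. \emph{Analytic Topology}. Amer. Math. Soc. Colloq. Publ. 28, 1942.

\end{thebibliography}

\end{document}
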